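\documentclass[11pt,reqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{mthm}{Theorem}
\renewcommand{\themthm}{\Alph{mthm}}
\newtheorem{mcor}[mthm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\ext}{\mathrm{ext}}
\newcommand{\ds}{d_{\mathrm{syl}}}
\DeclareMathOperator{\lk}{Link}
\DeclareMathOperator{\st}{Star}
\DeclareMathOperator{\Cl}{Cl}

\title{Embeddings between right-angled Artin groups:\\ rigidity in arbitrary dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
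\maketitle

\begin{abstract}
Rigidity of flats under quasiisometric embeddings between right-angled Artin groups has so far required the two groups to have the same dimension. We show that the role of the dimension can be taken over by the largest $p$ for which the target $A_\Lambda$ contains $F_2^p$. With no assumption on dimensions, we:
\begin{itemize}
\item show that every Lipschitz map $F_2^p\times\Z\to A_\Lambda$ with bounded point preimages sends the cosets of $\Z$ uniformly close to standard flats;
\item obtain induced maps of extension graphs, giving a geometric form of the clique graph theorem of Kim--Koberda;
\item prove that, for arbitrary finite graphs, a quasiisometric embedding $A_\Gamma\to A_\Lambda$ forces the shortest hole of $\Lambda$ to be no longer than that of $\Gamma$. In particular, $A_\Gamma$ is coherent if $A_\Lambda$ is.
\end{itemize}
When the dimensions do agree, we show that rigidity of flats holds for all coarse embeddings of a large class of right-angled Artin groups into CAT(0) cube complexes.
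\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A finite simplicial graph $\Gamma$ determines a \emph{right-angled Artin group} $A_\Gamma$, which has a generator for each vertex and a commutation relation for each edge. Its \emph{dimension} is the clique number of $\Gamma$. This article is about when one such group can be found inside the large-scale geometry of another.

\subsection*{Rigidity of embeddings}

Theorems that describe quasiisometric embeddings usually compare two spaces of the same rank. This is the case in the work of Fisher--Whyte on symmetric spaces \cite{FW} and of Bowditch on mapping class groups \cite{Bow18}. The proofs begin with the structure of top-dimensional quasiflats \cite{KL,Hua17b}. That structure is unavailable once the target has spare dimensions, in which a flat can bend and spiral.

\subsection*{Embeddings of right-angled Artin groups}

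The corresponding theory for right-angled Artin groups is due to Bader, Bensaid, and Petyt \cite{BBPa,BBPb}. They prove that if $\Gamma$ satisfies a branching condition and $A_\Lambda$ has the same dimension as $A_\Gamma$, then quasiisometric embeddings $A_\Gamma\to A_\Lambda$ take standard flats close to flats. From this they derive maps of extension graphs, the visibility of cycles in $\Lambda$, and the non-existence of universal receivers. They go on to classify the embeddings between groups defined on cycles \cite{BBPc} and to study embeddings into products \cite{BBPd}. Their obstructions need the dimensions, or asymptotic ranks, to agree, unless the embedding is already assumed to be isometric or to preserve standard geodesics.

Less is known when the dimensions differ. Rull embeds $A_\Gamma$ in $F_2^k$ whenever $\Gamma$ is $k$--colourable \cite{Rul}. Genevois shows that $F_2\times F_2$ quasiisometrically embeds in $A_\Lambda$ only if $\Lambda$ has an induced square \cite{Gen}. Hagen--Sisto compute, for many hierarchically hyperbolic groups, the largest number of trees whose product coarsely embeds \cite{HS26}. Such invariants do not decide, for instance, whether $A_{C_5}$ quasiisometrically embeds in $A_{C_6}\times\Z$.

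Our aim is to build a rigidity theory in which the dimension of the target plays no part.

\subsection*{Main results}

All defining graphs are finite. Write $K_{p\times2}$ for the join of $p$ copies of the edgeless graph on two vertices. The \emph{free rank} $p(\Lambda)$ is the largest $p$ such that $K_{p\times2}$ is an induced subgraph of $\Lambda$. It is also the largest $p$ such that $A_\Lambda$ contains $F_2^p$. The graphs of free rank one are the incomplete graphs with no induced square, and their clique numbers are arbitrary.

A map between finitely generated groups is \emph{regular} if it is Lipschitz and its point preimages have bounded cardinality \cite{BST}. Quasiisometric embeddings, coarse embeddings, and inclusions of subgroups are all regular.

\subsubsection*{Controlling fibres}

The following replaces the quasiflat theorem. It makes no assumption on the target beyond excluding abelian groups, and none on the distortion of the map. See Theorem~\ref{thm:fibres}.

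\begin{mthm}\label{A}
Let $\Lambda$ have free rank $p\ge1$, and let $H$ be a finitely generated group. For every regular map $f\colon F_2^p\times H\to A_\Lambda$ there exists $D$ such that each set $f(\{x\}\times H)$ lies in the $D$--neighbourhood of a standard flat.
\end{mthm}

The exponent $p$ cannot be lowered, as the subgroup $F_2^{p-1}\times\langle st\rangle$ of $F_2^{p-1}\times\langle s,t\rangle$ shows.

For the proof, we collapse all standard flats by passing to the \emph{syllable metric} on $A_\Lambda$. The resulting space has asymptotic rank $p$, whatever the dimension of $A_\Lambda$. The map $f$ may collapse many flats of $F_2^p$ in this metric, but a counting argument shows that it does not collapse a \emph{random} one. Random flats are therefore quasiflats of top rank, and so they cannot move as the $H$--coordinate varies.

Collapsing subspaces of polynomial growth in order to obstruct embeddings is an idea of Genevois \cite{Gen}. Playing exponential growth against negative curvature goes back to Hume--Sisto \cite{HS17}, and typical flats were used by Eskin for nonuniform lattices \cite{Esk}.

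\subsubsection*{Maps of extension graphs}

The \emph{clique graph} $\Cl(\Delta)$ of a graph $\Delta$ has the nonempty cliques of $\Delta$ as its vertices. Two distinct cliques are adjacent when their union is a clique. Kim--Koberda proved that if $A_\Gamma$ is a subgroup of $A_\Lambda$, then $\Gamma$ embeds in the clique graph of the extension graph $\Lambda^\ext$ \cite[Thm~1.4]{KK}. We obtain the following geometric counterpart; see Theorems~\ref{thm:clique} and~\ref{thm:coarse_ext}.

\begin{mthm}\label{B}
Let $\Lambda$ have free rank $p\ge1$, and suppose that the link of every vertex of $\Gamma$ has free rank at least $p$.
\begin{enumerate}
\item If no two vertices of $\Gamma$ have the same star, then every quasiisometric embedding $A_\Gamma\to A_\Lambda$ induces a bounded-to-one graph homomorphism $\Gamma^\ext\to\Cl(\Lambda^\ext)$.
\item If the link of every edge of $\Lambda$ has free rank less than $p$, then every coarse embedding $A_\Gamma\to A_\Lambda$ induces a graph embedding $\Gamma^\ext\to\Lambda^\ext$.
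\end{enumerate}
\end{mthm}

When $p=1$, the standing assumption says that no vertex link of $\Gamma$ is a clique. The theorem should be compared with \cite[Thm~J]{BBPb}, which needs equal dimensions. Cliques appear for a reason: the homomorphism $A_\Gamma\to A_\Gamma\times\Z$ given on generators by $s\mapsto(s,1)$ sends no standard geodesic close to a standard geodesic.

\subsubsection*{Unconcealability in arbitrary dimension}

Bader--Bensaid--Petyt show that joins of cycles cannot be concealed in a target of the same dimension \cite[Thms~B,~C]{BBPb}. It turns out that they cannot be concealed in a target of the same free rank either.

\begin{mthm}\label{C}
Let $q\ge1$, let $n_1,\dots,n_q\ge5$, and let $\Lambda$ have free rank at most $q$. If $A_{C_{n_1}}\times\dots\times A_{C_{n_q}}$ quasiisometrically embeds in $A_\Lambda$, then $\Lambda$ has an induced subgraph $C_{m_1}*\dots*C_{m_q}$ with $5\le m_i\le n_i$.
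\end{mthm}

For example, if $\Lambda$ has no induced square, then $A_{C_5}$ quasiisometrically embeds in $A_\Lambda$ exactly when $\Lambda$ has an induced pentagon. Some bound on the free rank is needed, because $A_{C_5}$ embeds in $F_2^3$ by Rull's theorem.

A \emph{hole} in a graph is an induced cycle of length at least four. By Droms' theorem \cite{Dro}, $A_\Gamma$ is coherent exactly when $\Gamma$ has no holes. The next statement has no hypotheses on either graph. It extends \cite[Cors~D,~E]{BBPb}, which concern two-dimensional targets, and its case $n=4$ is Genevois' theorem.

\begin{mcor}\label{D}
Suppose that $A_\Gamma$ quasiisometrically embeds in $A_\Lambda$. If $\Gamma$ has a hole of length $n$, then $\Lambda$ has a hole of length at most $n$. In particular, if $A_\Lambda$ is coherent, then so is $A_\Gamma$.
\end{mcor}

\subsubsection*{No universal receiver}

Extra dimensions do not produce a universal receiver as long as the free rank is fixed; compare \cite[Thm~F]{BBPb}.

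\begin{mthm}\label{E}
For every graph $\Lambda$ of free rank $p\ge1$, there is a right-angled Artin group of free rank $p$ and dimension $p+1$ that does not quasiisometrically embed in $A_\Lambda$.
\end{mthm}

\subsubsection*{Coarse embeddings in equal dimension}

Our last results treat the complementary situation, where the dimensions agree but the free ranks need not. Here it is the assumption of being \emph{quasiisometric} that can be dropped.

Call a graph of clique number $n\ge2$ \emph{thick} if every clique lies in an $n$--clique and every $(n-1)$--clique lies in at least two. Examples are the triangle-free graphs of minimum valence at least two, and the 1--skeletons of flag triangulations of closed manifolds. Joins and suspensions of thick graphs are thick. Thickness is stronger than the branching condition of \cite{BBPb}.

\begin{mthm}\label{F}
Let $\Gamma$ be thick with clique number $n$, and let $Y$ be an $n$--dimensional CAT(0) cube complex. For every coarse embedding $f\colon A_\Gamma\to Y$ there exists $D$ such that the image of each standard flat is at Hausdorff distance at most $D$ from a singular flat of $Y$. The restrictions of $f$ to standard flats are uniformly quasiisometric embeddings.
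\end{mthm}

Like the proofs of the quasiflat theorems \cite{BKS,Hua17b}, the argument studies the support of a top-dimensional cycle. It then proceeds by counting halfspaces, and does not use those theorems.

\begin{mcor}\label{G}
Let $\Gamma$ be thick, let $\Lambda$ have the same clique number, and suppose that $A_\Gamma$ coarsely embeds in $A_\Lambda$.
\begin{enumerate}
\item The chromatic numbers satisfy $\chi(\Gamma)\le\chi(\Lambda)$. Consequently, for $n\ge2$, no $n$--dimensional right-angled Artin group coarsely contains all the others.
\item If $\Lambda$ has no induced square, then $A_\Gamma$ quasiisometrically embeds in $A_\Lambda$.
\end{enumerate}
\end{mcor}

Our results give necessary conditions for embeddings. We do not obtain a converse to Theorem~\ref{B}, which is open even in dimension two \cite{BBPc}.

\subsection*{Outline of the article}
\begin{itemize}
\item Section~\ref{sec:prelim} fixes notation and computes the rank of the syllable metric.
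\item Section~\ref{sec:fibres} proves Theorem~\ref{A}.
\item Section~\ref{sec:ext} constructs the maps of Theorem~\ref{B}.
\item Section~\ref{sec:apps} deduces Theorems~\ref{C} and~\ref{E} and Corollary~\ref{D}.
\item Section~\ref{sec:coarse} proves Theorem~\ref{F} and Corollary~\ref{G}.
\end{itemize}

\section{Preliminaries}\label{sec:prelim}

A map is \emph{$L$--regular} if it is $L$--Lipschitz and each point has at most $L$ preimages. A map $f$ from a connected graph is a \emph{coarse embedding} if it is coarsely Lipschitz and $d(x,y)$ is bounded by a function of $d(fx,fy)$. We write $\omega_\Lambda$ for the clique number of $\Lambda$.

\subsection{CAT(0) cube complexes}

We use the combinatorial metric $d$, which counts separating hyperplanes. A $k$--flat is \emph{singular} if it lies in the $k$--skeleton. In an $n$--dimensional CAT(0) cube complex, no $n+1$ hyperplanes cross pairwise, and an $n$--cube is determined by its $n$ hyperplanes.

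The \emph{gate} of a vertex $x$ in a convex subcomplex $C$ is the nearest vertex of $C$. It lies on a geodesic from $x$ to each vertex of $C$, and the hyperplanes separating it from $x$ do not cross $C$. The gate in $C$ of another convex subcomplex $C'$ is convex, and it is crossed by exactly those hyperplanes that cross both $C$ and $C'$.

\subsection{Right-angled Artin groups and extension graphs}

We identify $A_\Lambda$ with the vertex set of the universal cover $X_\Lambda$ of its Salvetti complex. A \emph{standard flat} is a coset $gA_K$ with $K$ a clique. It is a \emph{standard geodesic} if $|K|=1$.

The \emph{extension graph} $\Lambda^\ext$ has a vertex $g\cdot s$ for the parallelism class of each standard geodesic $g\langle s\rangle$. Two classes are adjacent when they have representatives spanning a standard 2--flat. The vertex $a=g\cdot s$ has \emph{type} $s$ and \emph{parallel set} $P_a=gA_{\st(s)}$. Every edge of $X_\Lambda$ lies in a standard geodesic, and in this way every edge and every hyperplane has a \emph{direction} in $\Lambda^\ext$. Let $\pi_a\colon A_\Lambda\to\Z$ be the gate map to a standard geodesic in the class $a$, and put
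\[
S(x,y)=\{a\in\Lambda^\ext:\pi_a(x)\ne\pi_a(y)\}.
\]
We use the following standard facts; see \cite{KK,Hua17a}.

\begin{enumerate}
\item[(F1)] We have $d(x,y)=\sum_a|\pi_a(x)-\pi_a(y)|$. The elements of $S(x,y)$ correspond to the syllables of a syllable-reduced word for $x^{-1}y$. If $z$ lies on a geodesic from $x$ to $y$, then $S(x,z)\subseteq S(x,y)$.
\item[(F2)] Two hyperplanes cross if and only if their directions are adjacent. A hyperplane crosses $P_a$ if and only if its direction lies in $\st(a)$.
\item[(F3)] The cliques of $\Lambda^\ext$ are the sets of directions of standard flats. If $\Sigma$ is a clique whose set of types is $K$, then $P_\Sigma=\bigcap_{a\in\Sigma}P_a$ is the union of the standard flats with directions $\Sigma$. It is a coset of $A_{K*\lk(K)}$.
\item[(F4)] If $a$ and $b$ are distinct and not adjacent, then $\pi_a$ is constant on $P_b$, and every $x$ satisfies $\pi_a(x)=\pi_a(P_b)$ or $\pi_b(x)=\pi_b(P_a)$.
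\end{enumerate}

\begin{lemma}\label{lem:gate}
If $a,b\in\Lambda^\ext$ are distinct and not adjacent, then the gate of $P_b$ in $P_a$ is a coset of $A_{\Lambda'}$ for an induced subgraph $\Lambda'$ with $p(\Lambda')<p(\Lambda)$. Moreover, $\Lambda^\ext$ has no induced $K_{q\times2}$ with $q>p(\Lambda)$.
\end{lemma}

\begin{proof}
After translating, $P_a=A_{\st(s)}$ and $P_b=gA_{\st(t)}$, where $|g|=d(P_a,P_b)$. The gate is then $A_{\Lambda'}$, where $\Lambda'$ consists of the vertices of $\st(s)\cap\st(t)$ that are adjacent to every letter of a reduced word for $g$.

If $g=1$, put $t'=t$. Otherwise let $t'$ be the first letter of $g$. In both cases $t'\notin\st(s)$ and $\Lambda'\subseteq\lk(s)\cap\lk(t')$. Hence $p(\Lambda')<p(\Lambda)$.

Now suppose that $a,b$ is one of the pairs of an induced $K_{q\times2}$ in $\Lambda^\ext$. By (F2), the other $2q-2$ vertices are directions of hyperplanes crossing the gate. They therefore span an induced $K_{(q-1)\times2}$ in $(\Lambda')^\ext$. By induction on $q$ we get $q-1\le p(\Lambda')<p(\Lambda)$.
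\end{proof}

\subsection{The syllable metric}

The \emph{syllable metric} on $A_\Lambda$ is $\ds(x,y)=|S(x,y)|$. Note that $\ds\le d$.

\begin{lemma}\label{lem:dim}
Every asymptotic cone of $(A_\Lambda,\ds)$ is bilipschitz to a CAT(0) space whose compact subsets have topological dimension at most $p(\Lambda)$.
\end{lemma}

\begin{proof}
Let $\mathcal D$ be the Davis realisation of the right-angled building of $A_\Lambda$ \cite{Dav,HK}. It is a finite-dimensional CAT(0) cube complex that contains $(A_\Lambda,2\ds)$ as a coarsely dense subspace. It has one hyperplane for each pair $(a,k)\in\Lambda^\ext\times\Z$, which cuts off the set $\{\pi_a=k\}$. The hyperplanes $(a,k)$ and $(b,l)$ cross exactly when $a$ and $b$ are adjacent. For each $a$, at most two of the hyperplanes $(a,k)$ separate a given pair of vertices.

The cones of $\mathcal D$ are median metric spaces, and are bilipschitz to CAT(0) spaces. Put $p=p(\Lambda)$. By \cite[\S7]{Bow13}, the compact subsets of such a cone have dimension at most $p$ provided that it contains no median subalgebra $\{0,1\}^{p+1}$.

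Suppose that it contains one, and approximate its points by vertices of $\mathcal D$. For each of the $p+1$ coordinates, take the family of hyperplanes that separate the two corresponding faces. The size of this family is the distance between the convex hulls of the two faces. That distance is given by a formula in the median operation, so it passes to the limit. The families are therefore arbitrarily large, and hyperplanes from different families cross.

A family with more than $2\omega_\Lambda$ members involves two distinct non-adjacent vertices of $\Lambda^\ext$. We obtain an induced $K_{(p+1)\times2}$ in $\Lambda^\ext$, contrary to Lemma~\ref{lem:gate}.
\end{proof}

The next lemma is well known (compare \cite[\S6]{KL}). We include a short proof.

\begin{lemma}\label{lem:same_image}
Let $W$ be a CAT(0) space whose compact subsets have dimension at most $p$. Two bilipschitz embeddings $\psi,\psi'\colon\R^p\to W$ at finite distance from one another have the same image.
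\end{lemma}

\begin{proof}
By symmetry and translation, it suffices to rule out $\psi(0)\notin\psi'(\R^p)$. Assume this holds. Let $B$ be a large closed ball about $0$, and let $h\colon B\times[0,1]\to W$ be the geodesic homotopy from $\psi$ to $\psi'$. Let $K$ be the image of $h$, and let $K_1$ be the image of $(\partial B\times[0,1])\cup(B\times\{1\})$. As $B$ is large, $\psi(0)\notin K_1$. Choose a small closed ball $B_0$ about $0$ with $\psi(B_0)\cap K_1=\varnothing$.

Define $\theta\colon\psi(B)\cup K_1\to B_0/\partial B_0\cong S^p$ to be $\psi^{-1}$ on $\psi(B_0)$ and the basepoint elsewhere. Since $\dim K\le p$, the map $\theta$ extends over $K$ \cite[Thm~VI.4]{HW}. Then $\theta\circ h$ is defined on $B\times[0,1]$ and has degree $\pm1$ on the boundary, which is impossible.
\end{proof}

\section{Products of free groups of maximal rank}\label{sec:fibres}

In this section we prove Theorem~\ref{A}. Constants depend only on $\Lambda$, $p$, and the regularity constant $L$.

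\subsection{Random flats}

Let $Q$ be the product of $p$ copies of the tree made of four rays with a common origin, and write $0$ for its centre. It contains two $p$--flats that meet only at $0$.

\begin{lemma}\label{lem:random}
There are $c>0$ and $r_0$ with the following property. Given $r\ge r_0$, a point $x\in F_2^p$, and $L$--regular maps $f_1,f_2\colon F_2^p\to A_\Lambda$, there is an isometric embedding $\iota\colon Q\to F_2^p$ with $\iota(0)=x$ such that
\[
\ds\big(f_j\iota(\xi),f_j\iota(\eta)\big)\ \ge\ c\,d(\xi,\eta)\qquad(j=1,2)
\]
for all vertices $\xi,\eta$ in the $r^2$--ball about $0$ with $d(\xi,\eta)\ge\sqrt r$.
\end{lemma}

\begin{proof}
An element of $A_\Lambda$ of length at most $R$ with $k$ syllables is determined by the generators and signs of its syllables, together with the $k$ partial sums of their lengths. Hence the number of elements of length at most $R$ with at most $\varepsilon R$ syllables is at most
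\[
\sum_{k\le\varepsilon R}(2|\Lambda|)^k\binom Rk\ \le\ e^{h(\varepsilon)R},
\]
where $h(\varepsilon)\to0$ as $\varepsilon\to0$. Fix $\varepsilon$ with $\kappa:=\frac{\log3}{2p}-Lh(\varepsilon)>0$, and put $c=\varepsilon L$.

Choose $\iota$ at random as follows. In each factor, run four independent non-backtracking random walks, starting along the four edges at the corresponding coordinate of $x$.

Fix vertices $\xi,\eta\in Q$ at distance $\delta$. Some coordinate satisfies $d(\xi_i,\eta_i)\ge\delta/p$, and we may assume that $\eta_i$ is at least as far from the origin as $\xi_i$. The last $m=\lceil\delta/2p\rceil$ edges of the path from the origin to $\eta_i$ then do not lie on the path to $\xi_i$.

Condition on all the steps leading to $\xi$ and $\eta$ except those $m$. This determines $\iota(\xi)$, and leaves $\iota(\eta)$ uniformly distributed on at least $3^{m-1}$ points, each at distance $\delta$ from $\iota(\xi)$. Their images under $f_j$ lie within $L\delta$ of $f_j\iota(\xi)$. So the inequality fails for $(\xi,\eta,j)$ with probability at most
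\[
L\,e^{h(\varepsilon)L\delta}\,3^{1-m}\ \le\ 3Le^{-\kappa\delta}.
\]
The number of pairs to consider is polynomial in $r$, and each has $\delta\ge\sqrt r$. For large $r$, all the inequalities therefore hold with positive probability.
\end{proof}

We apply the lemma along a sequence $r_k\to\infty$, allowing the maps and the point $x$ to depend on $k$. After rescaling by $r_k$, the ultralimit of the maps $f_j\iota$ is a bilipschitz embedding of $Q$ in an asymptotic cone of $(A_\Lambda,\ds)$. Comparing with Lemma~\ref{lem:dim} gives the following. We claim no novelty for it; see \cite{Gen,HS26}.

\begin{corollary}\label{cor:monotone}
If there is a regular map $F_2^p\to A_\Lambda$, then $p\le p(\Lambda)$.
\end{corollary}

\subsection{Parallel copies of $F_2^p$}

For the rest of the section, $p=p(\Lambda)\ge1$.

\begin{proposition}\label{prop:pin}
There exists $B$ such that if $f_1,f_2\colon F_2^p\to A_\Lambda$ are $L$--regular maps at finite distance from one another, then $\ds(f_1(x),f_2(x))\le B$ for all $x$.
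\end{proposition}

\begin{proof}
If not, then there is a sequence of such pairs for which $r_k=\max_x\ds(f_1(x),f_2(x))$ tends to infinity. Apply Lemma~\ref{lem:random} with $r=r_k$ at a point where the maximum is attained. In the limit we obtain two bilipschitz embeddings $\psi_1,\psi_2$ of $Q$ in one asymptotic cone of $(A_\Lambda,\ds)$. They are at distance at most $1$ from one another, and $d(\psi_1(0),\psi_2(0))=1$.

Let $E,E'\subseteq Q$ be $p$--flats that meet only at $0$. By Lemmas~\ref{lem:dim} and~\ref{lem:same_image}, we have $\psi_1(E)=\psi_2(E)$ and $\psi_1(E')=\psi_2(E')$. Thus
\[
\psi_2(0)\in\psi_1(E)\cap\psi_1(E')=\{\psi_1(0)\},
\]
a contradiction.
\end{proof}

So $f_1(x)^{-1}f_2(x)$ has boundedly many syllables. The next step is to show that the long ones commute.

\begin{proposition}\label{prop:commute}
There exists $M$ such that, for $f_1,f_2$ as in Proposition~\ref{prop:pin} and any $x$, the vertices $a\in\Lambda^\ext$ with $|\pi_af_1(x)-\pi_af_2(x)|\ge M$ form a clique.
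\end{proposition}

\begin{proof}
Suppose that, for a given $M$, two such vertices $a$ and $b$ are distinct and not adjacent. Let $C$ be the gate of $P_b$ in $P_a$.

If $d(x,y)<M/2L$, then both $a$ and $b$ lie in $S(f_1(y),f_2(y))$. A geodesic from $f_1(y)$ to $f_2(y)$ therefore meets $P_a$ and $P_b$, say at $z_a$ and $z_b$. The gate of $z_b$ in $P_a$ belongs to $C$. It lies on a geodesic from $z_b$ to $z_a$, and hence on one from $f_1(y)$ to $f_2(y)$. By (F1) and Proposition~\ref{prop:pin}, we get $\ds(f_1(y),C)\le B$.

Assume that this happens for a sequence $M_k\to\infty$, with corresponding gates $C_k$. By Lemma~\ref{lem:gate}, after passing to a subsequence the $C_k$ are cosets of a fixed $A_{\Lambda'}$ with $p(\Lambda')<p$. Apply Lemma~\ref{lem:random} at $x$ with $r_k=\sqrt{M_k/3L}$. The limit of the maps $f_1\iota$ is a bilipschitz embedding of $Q$ in the ultralimit of the $C_k$, which is an asymptotic cone of $(A_{\Lambda'},\ds)$. This contradicts Lemma~\ref{lem:dim}.
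\end{proof}

\subsection{Fibres lie near flats}

We can now prove a more precise form of Theorem~\ref{A}.

\begin{theorem}\label{thm:fibres}
There are $M$ and $D$ such that the following holds for every finitely generated group $H$, every $L$--regular map $f\colon F_2^p\times H\to A_\Lambda$, and every $x\in F_2^p$. Put $\Phi=f(\{x\}\times H)$. The set
\[
\Sigma=\{a\in\Lambda^\ext:\operatorname{diam}\pi_a(\Phi)\ge2M\}
\]
is a clique, and $\Phi$ lies in the $D$--neighbourhood of a standard flat with directions $\Sigma$.
\end{theorem}

\begin{proof}
The maps $f(\cdot,h)$, for $h\in H$, are $L$--regular and pairwise at finite distance. So Propositions~\ref{prop:pin} and~\ref{prop:commute} apply to every pair of points of $\Phi$.

Suppose that $a,b\in\Sigma$ are distinct and not adjacent. Choose $y,y'\in\Phi$ with $|\pi_a(y)-\pi_a(P_b)|\ge M$ and $|\pi_b(y')-\pi_b(P_a)|\ge M$. By (F4), $\pi_b(y)=\pi_b(P_a)$ and $\pi_a(y')=\pi_a(P_b)$. Both $\pi_a$ and $\pi_b$ then differ by at least $M$ on $y$ and $y'$, contrary to Proposition~\ref{prop:commute}. Thus $\Sigma$ is a clique.

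Fix $y_0\in\Phi$. Let $e$ be its gate in $P_\Sigma$, where $P_\varnothing=A_\Lambda$, and let $E$ be the standard flat through $e$ with directions $\Sigma$. For each $a\in\Sigma$, choose two points of $\Phi$ at which $\pi_a$ takes different values.

Let $b\in S(y_0,e)$. Some hyperplane of direction $b$ fails to cross $P_\Sigma$, so by (F3) there is $a\in\Sigma$ with $b\notin\st(a)$. In particular $b\notin\Sigma$. One of the two points chosen for $a$, say $y$, has $\pi_a(y)\ne\pi_a(P_b)$. By (F4), $\pi_b(y)=\pi_b(P_a)=\pi_b(e)$. Hence $b\in S(y_0,y)$ and $|\pi_b(y_0)-\pi_b(e)|<2M$. There are at most $2\omega_\Lambda B$ such $b$, so $d(y_0,e)\le4\omega_\Lambda BM$.

Finally, for any $y\in\Phi$ we have
\[
d(y,E)=\sum_{b\notin\Sigma}|\pi_b(y)-\pi_b(e)|\ \le\ \sum_{b\notin\Sigma}|\pi_b(y)-\pi_b(y_0)|+d(y_0,e)\ \le\ 2BM+4\omega_\Lambda BM.\qedhere
\]
\end{proof}

\section{Induced maps of extension graphs}\label{sec:ext}

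Here we prove Theorem~\ref{B}. Throughout, $p=p(\Lambda)\ge1$ and $f\colon A_\Gamma\to A_\Lambda$ is a regular map. Say that two cliques are \emph{compatible} if their union is a clique.

\begin{definition}
A vertex of $\Gamma$ is \emph{bushy} if its link has free rank at least $p$. A vertex of $\Gamma^\ext$ is bushy if its type is. For a bushy $v\in\Gamma^\ext$ and a standard geodesic $\ell$ in the class $v$, set
\[
\sigma(v)=\{a\in\Lambda^\ext:\pi_a\circ f\text{ is unbounded on }\ell\}.
\]
This does not depend on $\ell$, because parallel geodesics are at finite distance.
\end{definition}

Such a geodesic $\ell$ is a fibre of a coset of a parabolic subgroup $F_2^p\times\Z$. Theorem~\ref{thm:fibres} therefore provides a clique $\Sigma(\ell)\supseteq\sigma(v)$, with constants $M$ and $D$ that do not depend on $\ell$.

\begin{lemma}\label{lem:sigma}
Let $v\in\Gamma^\ext$ be bushy, and let $\ell$ be a standard geodesic in the class $v$.
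\begin{enumerate}
\item The set $\sigma(v)$ is a nonempty clique, and $f(\ell)$ lies in the $D$--neighbourhood of $P_{\sigma(v)}$. Also, $f(\ell)$ lies in some finite neighbourhood of each standard flat with directions $\sigma(v)$.
\item If $u$ is bushy and adjacent to $v$, then $\sigma(u)$ and $\sigma(v)$ are compatible.
\end{enumerate}
\end{lemma}

\begin{proof}
The set $f(\ell)$ is infinite. It lies within $D$ of a flat with directions $\Sigma(\ell)$, and its coordinates in $\Sigma(\ell)\smallsetminus\sigma(v)$ are bounded. This gives the first item.

For the second, suppose that $a\in\sigma(u)$ and $b\in\sigma(v)$ are distinct and not adjacent. In a standard 2--flat with directions $u$ and $v$, choose $x$ with $|\pi_af(x)-\pi_a(P_b)|\ge2M$. The standard geodesic $\ell'$ through $x$ in the class $v$ contains a point $y$ with $\pi_bf(y)\ne\pi_b(P_a)$. By (F4), $\pi_af(y)=\pi_a(P_b)$. Hence both $a$ and $b$ lie in the clique $\Sigma(\ell')$, a contradiction.
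\end{proof}

The next lemma is where we use a linear lower bound on distances.

\begin{lemma}\label{lem:petal}
Suppose that $f$ is a quasiisometric embedding.
\begin{enumerate}
\item The map $\sigma$ is bounded-to-one.
\item Let $s,t\in\Gamma$ be bushy, with $t\notin\st(s)$, and let $g\in A_\Gamma$. The clique $\sigma(gs^j\cdot t)$ is compatible with $\sigma(g\cdot s)$ for only finitely many $j\in\Z$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $K$ be a quasiisometry constant for $f$. Suppose that $v_1,\dots,v_m$ are distinct and have the same image under $\sigma$, and represent them by standard geodesics $\ell_1,\dots,\ell_m$. All the $f(\ell_i)$ lie in a finite neighbourhood of one flat of dimension at most $\omega_\Lambda$. For $i\ne j$ the map $\pi_{v_i}$ is constant on $\ell_j$, so $d(\ell_i(R),\ell_j(R))\ge R-O(1)$.

For large $R$, we thus find $m$ points of the flat that lie in a ball of radius $2KR$ and are $\frac R{2K}$--separated. This bounds $m$ in terms of $K$ and $\omega_\Lambda$.

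For the second item, let $E$ be a standard flat with directions $\sigma(g\cdot s)$. Choose $D'$ and points $e_j\in E$ with $d(f(gs^j),e_j)\le D'$ for all $j$. If $a\in\sigma(gs^j\cdot t)$, then $d(e_j,P_a)\le D+D'$ by Lemma~\ref{lem:sigma}.

Suppose that $\sigma(gs^j\cdot t)$ is compatible with $\sigma(g\cdot s)$. Then $P_a$ is invariant under the abelian stabiliser of $E$, which is transitive on $E$. So $d(e_0,P_a)\le D+D'$. Only finitely many parallel sets meet a given ball, which leaves finitely many possibilities for $\sigma(gs^j\cdot t)$. The vertices $gs^j\cdot t$ are pairwise distinct, so the first item completes the proof.
\end{proof}

Taking $\Gamma_0=\Gamma$ in the following gives the first part of Theorem~\ref{B}.

\begin{theorem}\label{thm:clique}
Let $\Gamma_0\subseteq\Gamma$ be an induced subgraph whose vertices are bushy in $\Gamma$ and have pairwise distinct stars in $\Gamma_0$. If $f$ is a quasiisometric embedding, then $\sigma$ is a bounded-to-one graph homomorphism $\Gamma_0^\ext\to\Cl(\Lambda^\ext)$. In particular, there is a graph homomorphism $\Gamma_0\to\Cl(\Lambda)$.
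\end{theorem}

\begin{proof}
By Lemmas~\ref{lem:sigma} and~\ref{lem:petal}, it remains to see that $\sigma(g\cdot s)\ne\sigma(g\cdot s')$ whenever $s,s'\in\Gamma_0$ are adjacent. After exchanging $s$ and $s'$ if necessary, there is a vertex $t\in\Gamma_0$ that is adjacent to $s'$ and lies outside $\st(s)$. Every vertex $gs^j\cdot t$ is adjacent to $g\cdot s'$, so $\sigma(gs^j\cdot t)$ is compatible with $\sigma(g\cdot s')$. For some $j$ it is not compatible with $\sigma(g\cdot s)$. Hence those two cliques differ.

The vertices of a clique of $\Lambda^\ext$ have distinct types, and these form a clique of $\Lambda$. Taking types therefore defines a homomorphism $\Cl(\Lambda^\ext)\to\Cl(\Lambda)$, which gives the last statement.
\end{proof}

\begin{theorem}\label{thm:coarse_ext}
Suppose that every vertex of $\Gamma$ is bushy, and that the link of every edge of $\Lambda$ has free rank less than $p$. If $f$ is a coarse embedding, then every $\sigma(v)$ is a single vertex, and $\sigma\colon\Gamma^\ext\to\Lambda^\ext$ is a graph embedding.
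\end{theorem}

\begin{proof}
The parallel set of $v$ contains a coset of $F_2^p$, and by Lemma~\ref{lem:sigma} its image lies within $D$ of $P_{\sigma(v)}$. Composing with the gate map gives a regular map $F_2^p\to P_{\sigma(v)}$. By (F3) and Corollary~\ref{cor:monotone}, the link of the set of types of $\sigma(v)$ has free rank at least $p$. So $\sigma(v)$ contains no edge.

A coarse embedding $\Z\to\Z$ is coarsely onto. Hence the image of a geodesic in the class $v$ is at finite Hausdorff distance from a geodesic in the class $\sigma(v)$. Since $f$ is a coarse embedding, it follows that $\sigma$ is injective. It preserves adjacency by Lemma~\ref{lem:sigma}.
\end{proof}

\section{Unconcealability and universality}\label{sec:apps}

To prove Theorem~\ref{C}, we find holes in the clique graph and then pull them down, first to $\Lambda^\ext$ and then to $\Lambda$.

A \emph{clique hole} in a graph is a cyclic sequence of $k\ge4$ nonempty cliques in which two different terms are compatible exactly when they are consecutive. The following fact is familiar from systolic geometry.

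\begin{lemma}\label{lem:hole}
The union of a clique hole of length $k$ contains a hole of length at most $k$.
\end{lemma}

\begin{proof}
Among the clique holes of length at most $k$ inside the union, choose $\tau_1,\dots,\tau_l$ with $\sum|\tau_i|$ minimal. Suppose that $|\tau_1|\ge2$. Pick $x\in\tau_1$ such that $\{x\}$ is not compatible with $\tau_3$. Let $j\ge4$ be least such that $\{x\}$ is compatible with $\tau_j$; this exists because $j=l$ qualifies. Then $\{x\},\tau_2,\dots,\tau_j$ is a smaller clique hole, a contradiction.

So every $\tau_i$ is a single vertex. These vertices are distinct, because no two terms of a clique hole are compatible with the same terms.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{C}]
Let $\Gamma=C_{n_1}*\dots*C_{n_q}$. By Corollary~\ref{cor:monotone} we have $p(\Lambda)=q$, and every vertex of $\Gamma$ is bushy.

Consider one factor $C_n$, with vertices $s_0,\dots,s_{n-1}$ in cyclic order. By Lemma~\ref{lem:petal}, there is $g=s_1^j$ such that $\sigma(g\cdot s_1)$ and $\sigma(g\cdot s_{n-1})$ are not compatible. By the same lemma, there is $g'=gs_0^k$ such that $\sigma(g'\cdot s_0)$ is not compatible with $\sigma(g'\cdot s_i)$ for any $2\le i\le n-2$. Put $\sigma_i=\sigma(g'\cdot s_i)$. Since $s_0$ commutes with $s_1$ and $s_{n-1}$, the cliques $\sigma_1$ and $\sigma_{n-1}$ are still not compatible. Consecutive $\sigma_i$ are compatible by Lemma~\ref{lem:sigma}.

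Among $\sigma_1,\dots,\sigma_{n-1}$, take a shortest sequence from $\sigma_1$ to $\sigma_{n-1}$ whose consecutive terms are compatible. Together with $\sigma_0$, it forms a clique hole of length at most $n$. By Lemma~\ref{lem:hole}, there is a hole of $\Lambda^\ext$ of length at most $n$ inside $\bigcup_i\sigma_i$.

Do this for each factor. By Lemma~\ref{lem:sigma}, two vertices from different holes are equal or adjacent. They cannot be equal, because no vertex of a hole is adjacent to all the others. So the holes span an induced join in $\Lambda^\ext$.

By \cite[Prop.~5.5]{BBPb}, if $\Lambda^\ext$ contains an induced join of $q$ holes, then $\Lambda$ contains an induced join of $q$ holes of no greater lengths. We obtain an induced subgraph $C_{m_1}*\dots*C_{m_q}$ of $\Lambda$ with $4\le m_i\le n_i$. If some $m_i$ were $4$, then we would have $p(\Lambda)\ge q+1$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{D}]
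The parabolic subgroup $A_{C_n}$ is undistorted in $A_\Gamma$, so it quasiisometrically embeds in $A_\Lambda$. If $p(\Lambda)\ge2$, then $\Lambda$ has a hole of length four. Otherwise $n\ge5$ by Corollary~\ref{cor:monotone}, and Theorem~\ref{C} applies with $q=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{E}]
By \cite{Erd}, there is a graph $\Gamma_0$ of girth at least five with $\chi(\Gamma_0)>2^{|\Lambda|}$. After repeatedly deleting vertices of valence less than two, we may assume that it has none. The graph $\Gamma=\Gamma_0*K_{(p-1)\times2}$ has free rank $p$ and clique number $p+1$. The vertices of $\Gamma_0$ are bushy in $\Gamma$ and have distinct stars in $\Gamma_0$.

If $A_\Gamma$ quasiisometrically embedded in $A_\Lambda$, then Theorem~\ref{thm:clique} would give a homomorphism $\Gamma_0\to\Cl(\Lambda)$. This is impossible, because $\Cl(\Lambda)$ has fewer than $2^{|\Lambda|}$ vertices.
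\end{proof}

\begin{question}
Does Corollary~\ref{D} hold for coarse embeddings? The only obstacle in the proof above is Lemma~\ref{lem:petal}.
\end{question}

\section{Coarse embeddings in equal dimension}\label{sec:coarse}

Let $\Gamma$, $Y$, and $f$ be as in Theorem~\ref{F}. We may assume that $f$ takes values in the vertices of $Y$. A constant is \emph{uniform} if it depends only on $n$ and $f$.

We attach a cycle in $Y$ to each $n$--flat of $X_\Gamma$, and measure its complexity by counting disjoint sectors. Polynomial growth bounds this number. Branching then brings it down to $2^n$, and this forces the cycle to contain a flat.

\subsection{Cycles and sectors}

We use cellular chains with coefficients in $\Z/2$, and view an $n$--chain as a set of $n$--cubes. For each cube of $X_\Gamma$, the convex hull of the images of its vertices is a finite contractible subcomplex of uniformly bounded diameter. The acyclic carrier theorem gives a chain map $f_\#$ carried by these hulls.

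For an $n$--flat $F\subseteq X_\Gamma$, put $z_F=f_\#[F]$. This is an $n$--cycle with finitely many cubes in each bounded set, and it lies in a uniform neighbourhood of $f(F)$. For each cube $\tau\in z_F$, choose a vertex $\rho(\tau)\in F$ whose image is uniformly close to $\tau$. There is a uniform $L$ such that
\begin{equation}\label{eq:rho}
d(\rho\tau,\rho\tau')\le L\ \text{ if }\tau\cap\tau'\ne\varnothing,\qquad\text{and}\qquad d(\rho\tau,\rho\tau')\ge\tfrac1Ld(\tau,\tau')-L\ \text{ always}.
\end{equation}

The cycle $z_F$ is nonzero. Indeed, on the union of the hulls of the cubes of $F$, a coarse inverse of $f$ induces a chain map $\rho_\#$ to $F$, carried by boxes of bounded size. On $F$, the composite $\rho_\#f_\#$ is chain homotopic to the identity by a homotopy of bounded displacement. As $F$ has no $(n+1)$--cells, $\rho_\#z_F=[F]$.

\begin{definition}
A \emph{sector} of $z_F$ is a set $V=h_1^+\cap\dots\cap h_n^+$, where $h_1,\dots,h_n$ are the hyperplanes of a cube $\tau\in z_F$, and $h_i^+$ is either halfspace of $h_i$. A sector is \emph{indivisible} if it does not contain two disjoint sectors.
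\end{definition}

Since $z_F$ is a cycle, the face of $\tau$ lying in $h_i^+$ belongs to another cube $\tau'\in z_F$. This cube is dual to the $h_j$ with $j\ne i$ and to one new hyperplane $h'$. By the dimension bound, $h'$ does not cross $h_i$. So the halfspace of $h'$ that misses the common face lies in $h_i^+$, and we get a sector at $\tau'$ contained in $V$. We call this a \emph{step in direction $i$}.

\begin{lemma}\label{lem:count}
There is a uniform $N$ such that no cycle $z_F$ has more than $N$ pairwise disjoint sectors. In particular, every sector contains an indivisible one.
\end{lemma}

\begin{proof}
Take $m$ pairwise disjoint sectors. In each of them, make $k$ steps in every direction. The cube that is reached is joined to the initial cube by $nk$ steps, and it is at distance at least $k$ from the complement of the sector. By \eqref{eq:rho}, we obtain $m$ points of $F$ that are $(k/L-L)$--separated and lie in a ball of radius $Lnk+O(1)$. Letting $k\to\infty$ bounds $m$ in terms of $L$ and $n$.
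\end{proof}

\begin{lemma}\label{lem:orthant}
Let $V=\bigcap h_i^+$ be an indivisible sector at $\tau$. For each $i$, let $h_i=h_{i,0},h_{i,1},\dots$ be hyperplanes obtained by repeated steps from $\tau$ in direction $i$. For every $k\in\N^n$, the cycle $z_F$ contains a cube $\tau(k)$ dual to $h_{1,k_1},\dots,h_{n,k_n}$. These cubes form an orthant.
\end{lemma}

\begin{proof}
First, $h_{i,k}$ crosses $h_{j,l}$ whenever $i\ne j$. Indeed, their positive halfspaces meet because each contains a sector inside $V$. The other three intersections are nonempty because $h_{i,k}$ crosses $h_{j,0}$ and $h_{j,l}$ crosses $h_{i,0}$.

Suppose that $\tau(k)\in z_F$, and step from it in direction $i$ to obtain a hyperplane $h'$. We claim that $h'$ equals $h''=h_{i,k_i+1}$. Their positive halfspaces meet by indivisibility, and their negative halfspaces both contain $h_{i,k_i}^-$. Neither separates the other from $h_{i,k_i}$, because the carrier of each meets that of $h_{i,k_i}$. So if $h'\ne h''$, then they cross. Together with the $h_{j,k_j}$ for $j\ne i$, they would give $n+1$ pairwise crossing hyperplanes.

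This proves the claim, so $\tau(k+e_i)\in z_F$ and it shares a face with $\tau(k)$. The lemma follows by induction.
\end{proof}

\subsection{Using the branching}

We need an elementary fact about maps that respect coordinate hyperplanes.

\begin{lemma}\label{lem:product}
Let $g\colon[0,\infty)^n\to\R^n$ be a bilipschitz embedding with $g(0)=0$. Suppose that, for each $i$ and each $\theta\in\R$, finitely many hyperplanes $\{x_j=\mathrm{const}\}$ cut $(0,\infty)^n$ into open boxes on each of which $g_i\le\theta$ or $g_i\ge\theta$. Then $g$ maps $(0,\infty)^n$ onto an open coordinate orthant.
\end{lemma}

\begin{proof}
By invariance of domain, $g$ is an open map on $(0,\infty)^n$. The inequalities are therefore strict on the boxes. Fix $x\in(0,\infty)^n$, and take $\theta=g_i(x)$ for each $i$ in turn. We find that each of the $2^n$ germs of open orthants at $x$ is mapped into the germ of an open orthant at $g(x)$.

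As $g$ is a local homeomorphism, this correspondence is a bijection, and $g$ maps germs of closed orthants onto germs of closed orthants. Taking intersections, it maps germs of half-axes to germs of half-axes. It preserves opposition, because two half-axes are opposite exactly when they lie in no common orthant.

Hence $g$ maps each ray parallel to an axis into a line parallel to an axis, and rays through $x$ in different directions go in different directions. Parallel rays are at finite Hausdorff distance and have unbounded images, so their images are parallel. After permuting coordinates, $g_i$ is thus a function of $x_i$ alone. It is monotone and unbounded, and it tends to $0$ as $x_i\to0$.
\end{proof}

\begin{proposition}\label{prop:2n}
If $F$ is a standard $n$--flat, then $z_F$ has at most $2^n$ pairwise disjoint sectors.
\end{proposition}

\begin{proof}
Identify $F$ with $\R^n$. Let $V$ be an indivisible sector, and let $O=\{\tau(k)\}$ be the orthant given by Lemma~\ref{lem:orthant}. By \eqref{eq:rho}, the map $k\mapsto\rho\tau(k)$ is a quasiisometric embedding. Fix a nonprincipal ultrafilter on $\N$. The ultralimit
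\[
g_V(x)=\lim_\lambda\tfrac1\lambda\,\rho\tau(\lfloor\lambda x\rfloor)
\]
is a bilipschitz embedding $[0,\infty)^n\to\R^n$ that fixes $0$. We check the hypothesis of Lemma~\ref{lem:product}.

Fix $i$ and $t\in\Z$. The hyperplane $\{x_i=t\}$ divides $F$ into halves $F^-$ and $F^+$. Since $\Gamma$ is thick, it bounds a third half-flat $F^0$. The unions $F'=F^-\cup F^0$ and $F''=F^+\cup F^0$ are flats, and $z_F=z_{F'}+z_{F''}$. So each cube of $O$ lies in exactly one of $z_{F'}$ and $z_{F''}$. Since $f$ is a coarse embedding, $\rho\tau$ is uniformly close to $F'$ in the first case and to $F''$ in the second. Its $i^{\mathrm{th}}$ coordinate is accordingly at most $t+D_1$ or at least $t-D_1$, for a uniform $D_1$.

Call $l\in\N$ a \emph{break in direction $j$} if there is some $k$ with $k_j=l$ such that exactly one of $\tau(k)$ and $\tau(k+e_j)$ lies in $z_{F'}$. Their common face then lies in a third cube, which belongs to $z_{F'}$. The new hyperplane of that cube crosses neither $h_{j,l}$ nor $h_{j,l+1}$. So $z_{F'}$ has a sector inside $h_{j,l}^+\cap h_{j,l+1}^-$. These regions are disjoint for different $l$, so Lemma~\ref{lem:count} allows at most $N$ breaks in each direction.

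The breaks cut $O$ into boxes, each of which lies entirely in $z_{F'}$ or entirely in $z_{F''}$. The bound $N$ does not depend on $t$. Taking $t=\lfloor\lambda\theta\rfloor$ and passing to the limit gives the hypothesis of Lemma~\ref{lem:product}. Hence $g_V$ maps $(0,\infty)^n$ onto an open orthant of $\R^n$.

The cube $\tau(k)$ is at distance at least $\min_jk_j$ from the complement of $V$. By \eqref{eq:rho}, disjoint indivisible sectors therefore give disjoint open orthants. There are only $2^n$ orthants, and every sector contains an indivisible one.
\end{proof}

\subsection{Flats map to flats}

\begin{proof}[Proof of Theorem~\ref{F}]
Let $F$ be a standard $n$--flat, and pick $\tau\in z_F$. The $2^n$ sectors at $\tau$ are pairwise disjoint, so by Proposition~\ref{prop:2n} they are all indivisible. Step from $\tau$ both ways in each direction, and apply Lemma~\ref{lem:orthant} to each of these sectors. We obtain a copy $E\subseteq z_F$ of the standard cubulation of $\R^n$ in which parallel hyperplanes do not cross in $Y$. It is locally convex, and hence is a singular flat.

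By \eqref{eq:rho}, the map $\rho\colon E\to F$ is a uniform quasiisometric embedding between copies of $\R^n$. Such a map is uniformly coarsely onto. So $f(F)$ is uniformly Hausdorff-close to $E$, and $f|_F$ is a uniform quasiisometric embedding.

Now let $H\subseteq F$ be a standard $(n-1)$--flat. By thickness, $H=F\cap F_1$ for another standard $n$--flat $F_1$, whose image is close to a flat $E_1$. Since $f$ is a coarse embedding, $f(H)$ is uniformly Hausdorff-close to the intersection of suitable uniform neighbourhoods of $E$ and $E_1$, and hence to the gate of $E_1$ in $E$.

This gate is a product of $n$ intervals, and it is uniformly quasiisometric to $\R^{n-1}$. So it is the product of $n-1$ lines and an interval of uniformly bounded length. Thus $f(H)$ is uniformly Hausdorff-close to a singular $(n-1)$--flat of $E$.

The $n$ standard $(n-1)$--flats through a vertex of $F$ are pairwise at infinite Hausdorff distance, so no two of the corresponding flats in $E$ are parallel. Taking intersections deals with all standard subflats of $F$. As $\Gamma$ is thick, every standard flat lies in a standard $n$--flat.
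\end{proof}

\begin{proof}[Proof of Corollary~\ref{G}]
The \emph{singular boundary graph} $\partial_{\mathrm{sing}}Y$ has the asymptotic classes of singular geodesic rays as its vertices. Two classes are adjacent when they have representatives spanning a quarter-plane. By Theorem~\ref{F}, the positive ray of each standard geodesic determines a vertex of $\partial_{\mathrm{sing}}X_\Lambda$. This defines a graph embedding $\Gamma^\ext\to\partial_{\mathrm{sing}}X_\Lambda$. Since $\chi(\partial_{\mathrm{sing}}X_\Lambda)=\chi(\Lambda)$ by \cite[Lem.~4.2]{BBPb}, we get $\chi(\Gamma)\le\chi(\Lambda)$.

Iterated suspensions of triangle-free graphs of minimum valence at least two are thick. They have arbitrarily large chromatic number in each dimension $n\ge2$. This proves the first item.

For the second, note that no vertex link of $\Gamma$ is a clique. So $p(\Lambda)=1$ by Corollary~\ref{cor:monotone}, and all vertices of $\Gamma$ are bushy. Let $\ell$ be a standard geodesic in the class $v$, and let $\gamma$ be a singular geodesic uniformly close to $f(\ell)$. By Lemma~\ref{lem:sigma}, each end of $\gamma$ eventually has a constant direction, which lies in the clique $\sigma(v)$. No two hyperplanes dual to $\gamma$ cross, so both ends have the same direction $a$. By convexity $\gamma\subseteq P_a$, and (F2) shows that every edge of $\gamma$ has direction $a$. Thus $\gamma$ is standard and $\sigma(v)=\{a\}$. Moreover, $\sigma$ is injective because $f$ is a coarse embedding.

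Let $\mu$ be the endomorphism of $A_\Gamma$ that raises each generator to the power $m$. For $x,y\in A_\Gamma$, a geodesic from $\mu(x)$ to $\mu(y)$ can be taken to consist of $k\le d(x,y)$ standard segments. They have distinct directions $v_1,\dots,v_k$ and total length $m\,d(x,y)$. By Theorem~\ref{F}, the points $f\mu(x)$ and $f\mu(y)$ are joined by a path made of $k$ standard segments with the distinct directions $\sigma(v_i)$, together with $k+1$ jumps of uniformly bounded length. Summing the coordinates $\pi_{\sigma(v_i)}$ and using (F1), we get a uniform $K$ such that
\[
d(f\mu(x),f\mu(y))\ \ge\ \tfrac mK\,d(x,y)-K(k+1)\ \ge\ \big(\tfrac mK-K\big)\,d(x,y)-K.
\]
For $m>K^2$, the map $f\circ\mu$ is a quasiisometric embedding.
\end{proof}

\end{document}
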